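# Mobility Gaps and Critical Masses of Wilson Fermions

Claude

*Autonomous unpublished manuscript*

### From the bulk-boundary correspondence to lattice QCD

## Preface

Exact chiral symmetry on a lattice is obtained by taking the sign of a matrix. The matrix is the Hermitian Wilson-Dirac operator $H$, and its sign defines Neuberger's overlap operator [Neu1]. A field theory needs this operator to be local, which is clear if $H$ has a spectral gap. With the standard Wilson gauge action it has none, because rare rough patches of the gauge field bind eigenvalues arbitrarily close to zero [BNN]. Simulations nevertheless find a local operator [HJL, GSS]. Golterman and Shamir conjectured that the reason is a mobility gap [GS].

An older question concerns Wilson's own quarks. Their mass has to be tuned to a critical value. At weak coupling five critical regions are expected, each carrying either massless pions, as proposed by Aoki [Aok], or a first-order transition, as in the second scenario of Sharpe and Singleton [SS].

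Both questions concern a disordered four-dimensional Chern insulator. Prodan and Schulz-Baldes [PSB] showed that the bulk Chern number of such a system can be read off at a boundary, and used it to force delocalization. Here this idea is carried over to lattice gauge theory. The disorder is then strongly correlated, and its law depends on the fermions.

**What is proved?** For every compact, connected and simply connected gauge group, at sufficiently weak coupling, with any even number of dynamical Wilson flavours including zero:

1. Away from five narrow mass windows, $H$ has a mobility gap and the overlap operator is exponentially local. No constraint is placed on the gauge field. The constants are uniform in the volume and the coupling.
2. Inside each window there is a mass at which either the quark propagator is delocalized or the gauge field has long-range order. With dynamical quarks, the first alternative gives a power-law lower bound on the pion correlator.

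**Which ideas enter?** Rough patches can be repaired locally because the classifying space of the gauge group is $3$-connected. A forest expansion [BK, AR, Les] expresses the true resolvent through the repaired one and through ratios of determinants. These ratios are estimated without any independence or mixing. The bulk-boundary correspondence then shows that a slab of the gauge field determines the Chern number, which thus becomes an order parameter.

**How does this compare with earlier work?** Hernández, Jansen and Lüscher proved locality for admissible fields, those with all plaquettes close to the identity [HJL]; see also [Neu2, Ada]. The recent constructions of lattice chiral gauge theories [Cra, Yua] still assume admissibility. For plaquette actions, imposing it is incompatible with a positive transfer matrix [Cre]. The analyses in [GS, Aok, SS] rely on heuristic, large-$N$ or effective field theory arguments. I know of no earlier proof of either result above.

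Fractional moments go back to [AM], and their use for Fermi projections to [AG]. Sublevel estimates have replaced monotonicity before, for independent disorder [Bou, ESS]. That a change of Chern number forces delocalization is central to [BES, GKS, PSB]. The topological distinction between the mass ranges is familiar to physicists [GJK, TY], as is the passage from smooth lattice fields to bundles [Lüs]. The final continuity argument resembles that of [KS].

**What remains open?** The proof does not decide which of the two alternatives occurs. It does not give clustering of gauge observables outside the windows. It does not cover the group $U(1)$, improved gauge actions, or measures containing the overlap determinant.

**Where is what?** Section 1 states the results. Sections 2 and 3 study the gauge field. Section 4 proves localization. Section 5 introduces the invariant, and Section 6 draws the physical consequences.

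## Notation

- $|x|$ is the maximum norm on $\mathbb Z^4$, or the induced distance on a torus.
- $|A|$ and $|A|_2$ are the operator and Hilbert-Schmidt norms of a matrix in spin and colour.
- $|Y|$ is the cardinality of a set $Y$ of links, $U_Y$ is the gauge field on $Y$, and $dU_Y$ is normalized Haar measure.
- $C$, $c$ and $\kappa$ are positive constants which may change from line to line. They never depend on the volume, the coupling $\beta$ or the masses.

## 1 Wilson fermions: model and results

*This section defines the operator and the measure, and states the three main theorems.*

### 1.1 The model

Let $G\subset U(N)$ be a compact, connected and simply connected matrix group, for example $SU(3)$. Let $\Lambda=(\mathbb Z/L\mathbb Z)^4$ with $L\in4\mathbb N$. A gauge field assigns $U(x,y)=U(y,x)^{-1}\in G$ to neighbouring sites, and $U_p$ is the product around a plaquette $p$. The Wilson action is
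$$
\mathcal S(U)=\sum_p\operatorname{Re}\operatorname{tr}(1-U_p)=\tfrac12\sum_p|1-U_p|_2^2 .
$$

Fermion fields are maps $\psi:\mathbb Z^4\to\mathbb C^4\otimes\mathbb C^N$ which change sign under a shift by $L$ along any axis. Let $\gamma_1,\dots,\gamma_5$ be anticommuting Hermitian unitaries on $\mathbb C^4$, and let $(T_\mu\psi)(x)=U(x,x+e_\mu)\psi(x+e_\mu)$. Set
$$
D_m=4+m-\tfrac12\sum_{\mu=1}^4\big[(1-\gamma_\mu)T_\mu+(1+\gamma_\mu)T_\mu^*\big],\qquad H_m=\gamma_5D_m=H_m^* .
$$
The resolvent and the overlap operator are
$$
R_z=(H_m-z)^{-1},\qquad D_{\rm ov}=1+\gamma_5\operatorname{sgn}(H_m).
$$
The physical choice for $D_{\rm ov}$ is $m\in(-2,0)$. On the infinite lattice, the free operator has the spectral gap $(-g(m),g(m))$, where
$$
g(m)=\min_{j=0,\dots,4}|m+2j| .
$$

For an even number $n_f\ge0$ of sea quarks of mass $m_s$, the measure is
$$
\mathbb P(dU)=Z^{-1}e^{-\beta\mathcal S(U)}\det(H_{m_s})^{n_f}\,dU ,
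$$
with expectation $\mathbb E$. All masses are taken in $[-9,1]$.

The determinant is real and equals $\det D_{m_s}$. It is non-zero at $U=1$, because antiperiodic momenta have $\sin k_\mu\ne0$. Being analytic, it is non-zero almost everywhere. The measure is invariant under translations and gauge transformations.

For $n_f\ge2$ and $m=m_s$, the charged pion correlator is
$$
\Pi(x)=\mathbb E\,|R_0(x,0)|_2^2 .
$$

### 1.2 Localization and locality

Fix $G$, $n_f$ and $\delta\in(0,1)$. **All three theorems hold for $\beta\ge\beta_0$ and $L\ge L_0$.** The thresholds $\beta_0,L_0$ and all constants depend only on these fixed data.

**Theorem 1.1 (Mobility gap).** *There is $s\in(0,\frac12)$ such that, whenever $|\operatorname{Re}z|\le g(m)-\delta$,*
$$
\boxed{\ \mathbb E\,|R_z(x,y)|^s\le Ce^{-\kappa|x-y|}.\ }\tag{1.1}
$$
*If $n_f\ge2$, $m=m_s$ and $g(m)\ge\delta$, then also $\Pi(x)\le Ce^{-\kappa|x|}$.*

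Since $\delta$ is arbitrary, the mobility gap exhausts the free gap as $\beta\to\infty$.

**Theorem 1.2 (Locality of the overlap operator).** *Let $g(m)\ge\delta$. Then*
$$
\boxed{\ \mathbb E\,|D_{\rm ov}(x,y)|\le Ce^{-\kappa|x-y|}.\ }\tag{1.2}
$$
*Moreover, if $1_x$ is the projection onto the site $x$ and $n\ge1$, then*
$$
\mathbb E\,\sup_{U'}\big\|\big(D_{\rm ov}(U')-D_{\rm ov}(U)\big)1_x\big\|\le Ce^{-\kappa n}.\tag{1.3}
$$
*The supremum runs over all $U'$ which agree with $U$ on the links touching $\{y:|y-x|<n\}$.*

### 1.3 Critical masses

Put $r=\lfloor L/20\rfloor$. Let $\Sigma_a$ be the slab of links having both ends in $\{|x_1-a|\le2r\}$. The slabs $\Sigma_0$ and $\Sigma_{L/2}$ are more than $L/4$ apart.

**Theorem 1.3 (Critical masses).** *For each $j=0,\dots,4$ there is a mass $m=m_s\in[-2j-\delta,-2j+\delta]$, depending on $\beta$ and $L$, at which at least one of the following holds.*

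(i) *Delocalization. With probability greater than $1/100$,*
$$
\sum_{x,y\in\Lambda,\ |x-y|\ge r}|R_0(x,y)|_2^2\ge(r/24)^2 .
$$
*In particular, for $n_f\ge2$ there is a site with $|x|\ge r$ and*
$$
\boxed{\ \Pi(x)\ge10^{-8}L^{-6}.\ }
$$

(ii) *Long-range order. There is a gauge-invariant function $\mathcal O$ of the links in $\Sigma_0$, with values in $\{0,1\}$, whose translate $\mathcal O'$ to $\Sigma_{L/2}$ satisfies*
$$
\boxed{\ \mathbb E(\mathcal O\mathcal O')-\mathbb E(\mathcal O)\,\mathbb E(\mathcal O')>\tfrac15.\ }
$$

The exponent $6$ is that of the pion correlator of free massless quarks.

## 2 The gauge measure at weak coupling

*Only two properties of the measure are needed. Its conditional densities grow at most polynomially in $\beta$ per link, and rough plaquettes are exponentially rare.*

### 2.1 Small values of determinants

For a function $F$ of the gauge field and a set $Y$ of links, define
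$$
\rho_Y[F](U)=\frac{\sup\{|F(U')|:U'=U\text{ outside }Y\}}{|F(U)|}\ \ge1 .
$$

**Lemma 2.1.** *There is $t\in(0,1)$, depending only on $G\subset U(N)$, with the following property. Let $F=\det(H_m-z)$, and fix the links outside $Y$ so that $F$ does not vanish identically. Then*
$$
\int\rho_Y[F]^t\,dU_Y\le C^{|Y|}.
$$

**Proof.** Let $\mathcal V$ be the space of polynomials on $G$ of degree at most $8N$ in the matrix entries and their conjugates. It is finite dimensional, and it contains $F$ as a function of any one link.

Take $f\in\mathcal V$ with $\|f\|_\infty=1$, and a point $h\in G$. Since $G$ is connected and $f$ is analytic, $\xi^kf(h)\ne0$ for some left-invariant vector field $\xi$ and some $k\ge0$. The real or imaginary part of this derivative stays away from zero on a neighbourhood of $(f,h)$.

For $k\ge1$, a real function with $|\varphi^{(k)}|\ge c$ on an interval satisfies $|\{|\varphi|\le u\}|\le C_k(u/c)^{1/k}$. Apply this along the flow lines of $\xi$ and use Fubini's theorem. For $k=0$ the local sublevel set is empty when $u$ is small. By compactness, there is $t\in(0,1)$ such that $\{|f|\le u\}$ has Haar measure at most $Cu^{2t}$, uniformly in $f$. Hence
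$$
\int_G|f|^{-t}\le C\|f\|_\infty^{-t},\qquad f\in\mathcal V .
$$

Now let $U_Y^*$ maximize $|F|$. Integrating $|F|^{-t}$ over one link gives at most $C$ times its value with that link set to its value in $U^*_Y$. Repeating this for each link of $Y$ proves the claim. □

**Lemma 2.2.** *For $\beta\ge2$, the conditional density of $U_Y$ given the other links is almost surely at most*
$$
\beta^{C|Y|}\,e^{-\beta(\mathcal S-\min_{U_Y}\mathcal S)}\,\rho_Y[\det H_{m_s}]^{-n_f}.\tag{2.1}
$$

**Proof.** Write $\rho=\rho_Y[\det H_{m_s}]$. The density is proportional to the product of the last two factors, so it suffices to bound the integral of that product from below.

Let $B\subset G^Y$ be the product of the balls of radius $1/\beta$ around a minimizer of $\mathcal S$. Its measure is $|B|\ge\beta^{-C|Y|}$, and the exponential factor is at least $e^{-C|Y|}$ on $B$. Hölder's inequality and Lemma 2.1 give
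$$
\int_B\rho^{-n_f}\,dU_Y\ \ge\ |B|^{1+n_f/t}\Big(\int\rho^t\,dU_Y\Big)^{-n_f/t}\ \ge\ \beta^{-C|Y|}.\qquad\square
$$

### 2.2 Rough plaquettes

The next fact goes back to Osterwalder and Seiler [OS]. A proof is included because it is needed at negative masses.

**Lemma 2.3.** *On gauge-invariant functions, $\mathbb P$ is reflection positive with respect to every pair of antipodal coordinate hyperplanes bisecting links.*

**Proof.** Consider $\vartheta:x_1\mapsto1-x_1$ on the domain $1-L/2\le x_1\le L/2$. The other reflections are treated in the same way.

The links crossing the two hyperplanes are disjoint, so a gauge transformation sets them to $1$. Let $V$ be the field on the half $x_1\ge1$, and let $V'$ be the reflected field of the other half. We show that the weight is a positive semidefinite kernel in $(V,V')$.

Plaquettes inside the halves give a factor of the form $f(V)f(V')$ with $f>0$. A crossing plaquette gives a positive multiple of $\exp(\beta\operatorname{Re}\operatorname{tr}V_b{V'_b}^*)$, where $b$ is its link in the first half. These kernels are positive semidefinite.

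For the determinant, note that $D_{m_s}(x,y)=-\frac12(1-\gamma\cdot(y-x))U(x,y)$ for neighbours. Identify the fermion fields of the two halves by $\gamma_1\vartheta$. Taking account of the antiperiodic sign at $x_1=L/2$, the operator becomes
$$
\begin{pmatrix}A(V)&-B\\ B'&A(V')^*\end{pmatrix}.
$$
Here $A$ is the restriction of $D_{m_s}$ to the first half. The operators $B$ and $B'$ vanish except on the two boundary layers, where
$$
(B,B')=\big(\tfrac{1+\gamma_1}2,\tfrac{1-\gamma_1}2\big)\ \text{ at }x_1=1,\qquad
(B,B')=\big(\tfrac{1-\gamma_1}2,\tfrac{1+\gamma_1}2\big)\ \text{ at }x_1=L/2 .
$$
Replace $B,B'$ by $B+\eta,B'+\eta$ with $\eta>0$, and put $\hat A=B^{-1/2}AB'^{-1/2}$. The determinant is then
$$
\det(BB')\det\big(1+\hat A(V)\hat A(V')^*\big)=\det(BB')\sum_k\operatorname{tr}\big(\wedge^k\hat A(V)\,(\wedge^k\hat A(V'))^*\big).
$$
This is a positive semidefinite kernel, and so is its limit as $\eta\to0$. Products of such kernels are positive semidefinite. □

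Call a unit hypercube *$\theta$-rough* if one of its plaquettes satisfies $|U_p-1|>\theta$.

**Proposition 2.4.** *For $\beta\ge2$, any $k$ distinct hypercubes are all $\theta$-rough with probability at most $(\beta^Ce^{-\beta\theta^2/2})^{k/16}$.*

**Proof.** The hypercubes fall into $16$ parity classes. Each class consists of $(L/2)^4$ disjoint hypercubes, and one class contains $k'\ge k/16$ of the given ones.

Roughness is invariant under gauge transformations and reflections. By Lemma 2.3, the chessboard estimate [FILS] bounds the probability by
$$
\mathbb P(\text{every hypercube of the class is rough})^{k'/(L/2)^4}.
$$
On the event in brackets, $\mathcal S\ge\frac12\theta^2(L/2)^4$. Now apply (2.1) with $Y$ the set of all links, for which $\min\mathcal S=0$. □

## 3 Repairing the gauge field

*Every gauge field can be made admissible by changing it only near its rough plaquettes. This supplies a gapped reference operator.*

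### 3.1 The gap for admissible fields

A field is *$\epsilon$-admissible* if $|U_p-1|\le\epsilon$ for all $p$. The following bound is known [HJL, Ada].

**Lemma 3.1.** *For an $\epsilon$-admissible field on $\Lambda$ or $\mathbb Z^4$, one has $H_m^2\ge g(m)^2-C\epsilon$.*

**Proof.** Shifts in different directions commute up to $\epsilon$. With $c_\mu=\frac12(T_\mu+T_\mu^*)$,
$$
H_m^2=\sum_\mu(1-c_\mu^2)+\Big(4+m-\sum_\mu c_\mu\Big)^2+O(\epsilon).
$$
This polynomial is affine in each $c_\mu$, so it is the multilinear interpolation of its values at the corners $\sigma\in\{\pm1\}^4$. Let $A_\sigma=\prod_\mu\frac12(1+\sigma_\mu T_\mu)$, in a fixed order. Then
$$
H_m^2=\sum_\sigma\Big(4+m-\sum_\mu\sigma_\mu\Big)^2A_\sigma^*A_\sigma+O(\epsilon),\qquad\sum_\sigma A_\sigma^*A_\sigma=1 .
$$
Each coefficient is at least $g(m)^2$. □

### 3.2 Defects and their removal

Fix a large integer $\ell$ and let $L\ge4\ell$. Cut each coordinate circle at integer points into an even number of arcs, at least four, with lengths in $[\ell,2\ell]$. This divides the torus into closed *cells*.

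For a vertex $v$ of this coarse grid, let $Q_v$ be the union of the $16$ cells containing it. Call $v$ *good* if $|U_p-1|\le\ell^{-2}$ throughout $Q_v$. Call a cell good if all its vertices are good. The *defect set* $\mathcal D(U)$ consists of the links which lie in no good cell.

**Proposition 3.2.** *Let $\epsilon>0$. If $\ell$ is large enough, every $U$ agrees outside $\mathcal D(U)$ with an $\epsilon$-admissible field.*

**Proof.** In this proof the constants are independent of $\ell$.

Let $E$ be the Stiefel manifold of isometries $\mathbb C^N\to\mathbb C^{16}\otimes\mathbb C^N$, and let $B=E/G$. The manifold $E$ is $3$-connected. Also $\pi_0(G)=\pi_1(G)=0$ by assumption, and $\pi_2(G)=0$ for every compact Lie group. Hence $B$ is a compact $3$-connected manifold.

*Step 1: a map on the good cells.* Choose $C/\ell$-Lipschitz real functions $\chi_v$ which vanish outside the interior of $Q_v$ and satisfy $\sum_v\chi_v^2=1$. Colour the coarse vertices by their parities $c(v)\in\{0,1\}^4$, and index a basis of $\mathbb C^{16}$ by these colours.

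For good $v$, the axial gauge on the box $Q_v$ gives $h_v(x)\in G$ with $|h_v(x)U(x,y)-h_v(y)|\le C/\ell$ on its links. For a site $x$ in a good cell, set
$$
\Phi(x)=\sum_v\chi_v(x)\,e_{c(v)}\otimes h_v(x).
$$
Only vertices of that cell contribute, and they have distinct colours. Thus $\Phi(x)\in E$. On every link of a good cell,
$$
\|\Phi(x)U(x,y)-\Phi(y)\|\le C/\ell .\tag{3.1}
$$
So $f(x)=\Phi(x)G\in B$ changes by at most $C/\ell$ along such a link. Embed $B$ in a Euclidean space, interpolate $f$ multilinearly on unit hypercubes, and project back to $B$. For large $\ell$ this gives a continuous map on the union of the good cells which is $C/\ell$-Lipschitz on each.

*Step 2: extension.* For every $K$ there is $K'$ such that each $K$-Lipschitz map $\partial[0,1]^k\to B$, with $1\le k\le4$, has a $K'$-Lipschitz extension to the cube. Indeed, by the Arzelà-Ascoli theorem, finitely many such maps approximate all the others to within half the injectivity radius of $B$. These finitely many have Lipschitz extensions because $\pi_{k-1}(B)=0$. Any other map is joined to one of them by short geodesics on a collar.

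Assign arbitrary values to the remaining coarse vertices. Then extend $f$ over the remaining coarse faces in order of increasing dimension, rescaling each face to a unit cube. After four steps, $f$ is defined on the whole torus and is $C/\ell$-Lipschitz.

*Step 3: the new links.* Choose a lift $\Phi(x)\in E$ of $f(x)$ at each remaining site. For each link in $\mathcal D(U)$, choose a new value in $G$ satisfying (3.1), with a larger constant. This is possible by Step 2.

Going around a plaquette of the new field gives $\|\Phi(x)(U_p-1)\|\le4C/\ell$. Since $\Phi(x)$ is an isometry, $|U_p-1|\le4C/\ell$. □

Now choose $\epsilon$ so small that Lemma 3.1 gives
$$
|H_m|\ge g(m)-\delta/2\tag{3.2}
$$
for $\epsilon$-admissible fields, and so that Lemma 5.3 below applies. Both conditions involve only $\delta$ and $G\subset U(N)$. Fix $\ell$ accordingly.

Let $\widehat U$ be the lexicographically first element, in real coordinates, of the compact set of fields provided by Proposition 3.2. This is a measurable choice, and

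$$
\widehat U\ \text{ depends only on the set }\mathcal D(U)\text{ and on the links outside it.}\tag{3.3}
$$

**Lemma 3.3.** *For large $\beta$ and every set $Y$ of links,*
$$
\mathbb P\big(Y\subset\mathcal D(U)\big)\le e^{-c\beta|Y|}.
$$
*If the links outside $Y$ are fixed, $\mathcal D(U)$ takes at most $C^{|Y|}$ values.*

**Proof.** Every defect link lies within distance $6\ell$ of an $\ell^{-2}$-rough hypercube. Select $k\ge c|Y|$ links of $Y$ with mutual distances above $20\ell$. The associated hypercubes are distinct, and there are at most $C^k$ ways to choose them. Proposition 2.4 gives the first claim.

The second claim holds because a link lies in at most $3^4$ of the boxes $Q_v$, and the good vertices determine $\mathcal D(U)$. □

## 4 The mobility gap

*The resolvent is expanded around the repaired field. Each term contains a single ratio of determinants, which Section 2 controls.*

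### 4.1 A rooted expansion of determinants

We use the forest formula [BK, AR]. Let $f$ be a smooth function of variables $\lambda_e\in[0,1]$, indexed by the unordered pairs of a finite set. Then
$$
f(1,\dots,1)=\sum_{\mathcal F}\int_{[0,1]^{\mathcal F}}du\,\Big(\prod_{e\in\mathcal F}\partial_{\lambda_e}f\Big)\big(\lambda^{\mathcal F}(u)\big).
$$
The sum runs over all forests on that set. The number $\lambda^{\mathcal F}_{ab}(u)$ is the minimum of the $u_e$ along the path from $a$ to $b$, and is zero if there is no such path.

**Lemma 4.1.** *Let $M$ be a block matrix indexed by $\{0\}\cup Z$, with blocks of size at most $q$. Write $M_{Z'}$ for its principal submatrix on $Z'$. Then*
$$
\det(1+M)=\sum_{Y\subset Z}w(Y)\det(1+M_{Z\setminus Y}),
$$
*where, with $T$ running over the trees on $\{0\}\cup Y$,*
$$
|w(Y)|\le(1+\|M\|)^{q(|Y|+1)}\sum_T\prod_{\{a,b\}\in T}q\big(\|M_{ab}\|+\|M_{ba}\|\big).
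$$

**Proof.** Let $M(\lambda)$ be obtained by multiplying the off-diagonal blocks $M_{ab}$ and $M_{ba}$ by $\lambda_{ab}$. Apply the forest formula to $\det(1+M(\lambda))$.

Each term factorizes over the components of the forest. Fix the component $\{0\}\cup Y$ of the root. Summing over forests on $Z\setminus Y$ gives $\det(1+M_{Z\setminus Y})$, again by the forest formula. What remains is $w(Y)$, a sum over trees.

The matrix $M(\lambda^T(u))$ is the average over $v\in[0,1]$ of the block-diagonal parts of $M_{\{0\}\cup Y}$ with respect to the components of $\{e\in T:u_e>v\}$. Its norm is therefore at most $\|M\|$.

Finally, the $k$-th derivative of the determinant at an $n\times n$ matrix $A$, in directions $E_1,\dots,E_k$, is bounded by $\|A\|^{n-k}\prod_i\|E_i\|_1$. By multilinearity it suffices to check this for $E_i=a_ib_i^*$. The derivative is then, up to sign, the determinant of $A$ bordered by the columns $a_i$ and the rows $b_i^*$. Orthonormalizing the two families extracts a factor of modulus at most $\prod_i\|a_i\|\|b_i\|$ and leaves a minor of order $n-k$ in orthonormal bases. This proves the bound on $w(Y)$. □

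### 4.2 The fractional moment bound

For a deterministic set $A$ of links, let $U^A$ equal $\widehat U$ on $A$ and $U$ elsewhere. Thus $U^\emptyset=U$. The other choices of $A$ are needed in Section 5.

**Proposition 4.2.** *With $s=t/2$, the bound (1.1) holds for the resolvent of $H_m(U^A)$, uniformly in $A$.*

**Proof.** Write $F=\det(H_m-z)$, $Z=\mathcal D(U)\setminus A$ and $\rho_Y=\rho_Y[F](U^A)$.

By (3.2), $z$ has distance at least $\delta/2$ from the spectrum of $H_m(\widehat U)$. Fix a value of the defect set and the links outside it. By (3.3), $F(U^A)$ is then an analytic function of $U_Z$, and it is non-zero at $\widehat U_Z$. Thus $F(U^A)\neq0$ almost surely.

*Step 1: the reference resolvent.* Choose $\kappa_0>0$ with $8(e^{2\kappa_0}-1)\le\delta/4$. Conjugation by the exponential of a $2\kappa_0$-Lipschitz function changes $H_m$ by at most $\delta/4$ in norm. Put
$$
\phi=\kappa_0|\cdot-y|,\qquad K=e^\phi\big(H_m(\widehat U)-z\big)^{-1}e^{-\phi}.
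$$
Adding a second $\kappa_0$-Lipschitz weight gives the Combes-Thomas bounds
$$
\|K\|\le4/\delta,\qquad|K(x',y')|\le(4/\delta)\,e^{-\kappa_0|x'-y'|}.
$$

*Step 2: a deterministic inequality.* Let $\iota_b$ be the inclusion of the two fibres at the ends of a link $b$. Then
$$
e^\phi\big(H_m(U^A)-H_m(\widehat U)\big)e^{-\phi}=\sum_{b\in Z}\iota_b\jmath_b,\qquad \jmath_b=v_b\iota_b^*,
$$
where the $v_b$ are $8N\times8N$ matrices of norm at most $C$.

Take basis vectors $\psi_x,\psi_y$ in the fibres over $x,y$, and put $\iota_0=|\psi_y\rangle$ and $\jmath_0=\langle\psi_x|$. Define $M_{ab}=\jmath_aK\iota_b$ for $a,b\in\{0\}\cup Z$. Each site lies on eight links, so
$$
\|M\|\le C,\qquad\|M_{ab}\|\le Ce^{-\kappa_0d(a,b)}.
$$
Here $d$ is the distance, and the root $0$ stands for the set $\{x,y\}$.

Conjugation does not change determinants. Sylvester's identity therefore shows that $F(\widehat U)\det(1+M_{Z\setminus Y})$ is the value of $F$ at the field obtained from $U^A$ by repairing the links in $Y$. Consequently,
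$$
\Big|\frac{\det(1+M_{Z\setminus Y})}{\det(1+M_Z)}\Big|\le\rho_Y .
$$
The formula for a rank-one perturbation gives
$$
\frac{\det(1+M)}{\det(1+M_Z)}=1+e^{\kappa_0|x-y|}\langle\psi_x,R_z\psi_y\rangle .
$$
Apply Lemma 4.1 and sum over the basis vectors. The result is
$$
\boxed{\ e^{\kappa_0|x-y|}\,|R_z(x,y)|\le\sum_{Y\cap A=\emptyset}W(Y)\,\mathbf 1_{Y\subset\mathcal D(U)}\,\rho_Y,\ }\tag{4.1}
$$
with the non-random weights
$$
W(Y)=C^{|Y|+1}\sum_{T}\prod_{\{a,b\}\in T}e^{-\kappa_0d(a,b)} .
$$

*Step 3: the average of one term.* Fix $Y$ disjoint from $A$, and condition on the links outside $Y$. There are at most $C^{|Y|}$ possible defect sets containing $Y$. For each of them, (3.3) shows that $U^A$ is fixed outside $Y$, while $U^A=U$ on $Y$.

By Lemma 2.2, the conditional density is at most $\beta^{C|Y|}$. Applying Lemma 2.1 for each possible defect set gives
$$
\mathbb E\big(\mathbf 1_{Y\subset\mathcal D}\,\rho_Y^t\big)\le\beta^{C|Y|}.
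$$
The Cauchy-Schwarz inequality and Lemma 3.3 now yield
$$
\mathbb E\big(\mathbf 1_{Y\subset\mathcal D}\,\rho_Y^s\big)\le p^{|Y|},\qquad p=\beta^Ce^{-c\beta}.\tag{4.2}
$$

*Step 4: summation.* Raise (4.1) to the power $s$, and use subadditivity on the sums over $Y$ and over trees. There are $(k+1)^{k-1}$ trees on the root and $k$ labelled links. For each tree, summing over the positions of the links, starting from the leaves, gives at most $C^k$. Hence
$$
e^{s\kappa_0|x-y|}\,\mathbb E|R_z(x,y)|^s\le\sum_YW(Y)^sp^{|Y|}\le C\sum_{k\ge0}\frac{(k+1)^{k-1}}{k!}(Cp)^k .
$$
This is bounded uniformly for large $\beta$. □

**Proof of Theorem 1.1.** The bound (1.1) is the case $A=\emptyset$.

For the pion correlator take also $z=0$ and $m=m_s$. The ratio $\rho_Y$ in (4.1) is then the one appearing in (2.1). Since $n_f\ge2$ and $\rho_Y\ge1$, Lemmas 2.1 and 2.2 give $\mathbb E\rho_Y^{2+t}\le\beta^{C|Y|}$.

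By Hölder's inequality and Lemma 3.3, the $L^2(\mathbb P)$ norm of $\mathbf 1_{Y\subset\mathcal D}\,\rho_Y$ is at most $(\beta^Ce^{-c\beta})^{|Y|}$. Take the $L^2$ norm of (4.1) and sum as in Step 4, with $1$ in place of $s$. □

### 4.3 Locality of the overlap operator

**Proof of Theorem 1.2.** For $x\ne y$ put $J(x,y)=\int_{\mathbb R}|R_{i\eta}(x,y)|\,d\eta$. The integrand is at most $\min(|\eta|^{-1},C\eta^{-2})$. The $(1-s)$-th power of this bound is integrable, because $0<s<\frac12$. Thus (1.1) gives
$$
\mathbb E\,J(x,y)\le Ce^{-\kappa|x-y|}.\tag{4.3}
$$
Since $\operatorname{sgn}H_m=\pi^{-1}\,\mathrm{p.v.}\!\int R_{i\eta}\,d\eta$, this proves (1.2).

For (1.3), write $H=H_m(U)$ and $H'=H_m(U')$. Let $P=\chi(H>0)$ and $P'=\chi(H'\le0)$. For $u>0$, Fourier inversion gives
$$
e^{-uH}P=\frac1{2\pi}\,\mathrm{p.v.}\!\int e^{-iu\eta}R_{i\eta}\,d\eta .
$$
The off-diagonal kernel of this operator is therefore bounded by $J$.

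The derivative of $e^{uH'}P'Pe^{-uH}$ is $e^{uH'}P'(H'-H)Pe^{-uH}$. Moreover $\|e^{uH'}P'\|\le1$, and $H'-H$ vanishes on the sites with $|y-x|<n$. Integrating over $0\le u\le\tau$ gives
$$
\|P'P1_x\|\le\|Pe^{-\tau H}1_x\|+C\tau\sum_{|y-x|\ge n}J(y,x).
$$
The right side does not depend on $U'$. Since $e^{-\tau\lambda}\le|\tau\lambda-i|^{-1}$ for $\lambda>0$, its first term is at most
$$
\min\big(1,\tau^{-1}\|R_{i/\tau}1_x\|\big)\le\tau^{-s}\sum_y|R_{i/\tau}(y,x)|^s .
$$
By (1.1) and (4.3), the expectation of the right side is at most $C\tau^{-s}+C\tau e^{-\kappa n/2}$. Choose $\tau=e^{\kappa n/4}$.

The same argument applies to $-H$ and $-H'$. As $H$ is almost surely invertible,
$$
\|(\operatorname{sgn}H'-\operatorname{sgn}H)1_x\|\le2\|P'P1_x\|+2\|\chi(H'\ge0)\chi(H<0)1_x\| .
$$
This proves (1.3). □

## 5 The bulk invariant and its boundary description

*Decay of the propagator at zero energy suffices to define a Chern number. The bulk-boundary correspondence shows that a slab determines it, and this allows its value to be computed.*

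### 5.1 Periodic insulators

Let $\widetilde H=\widetilde H_m(U)$ be the operator on $\mathbb Z^4$ with the periodically extended gauge field. If it is invertible, put $P_F=\chi(\widetilde H<0)$ and
$$
\nu(U,m)=\frac1{L^4}\sum_{x\in[0,L)^4}\frac{(2\pi i)^2}{2}\sum_{\sigma\in S_4}(-1)^\sigma\operatorname{tr}\Big\langle x\Big|P_F\prod_{j=1}^4i[P_F,X_{\sigma_j}]\Big|x\Big\rangle ,\tag{5.1}
$$
where the $X_j$ are the position operators.

This is the strong Chern number $\mathrm{Ch}_4$ of [PSB]. After the Bloch transform it is the integral of the top Chern character form of the Fermi bundle over the Brillouin torus. It is an integer, it is locally constant in $(U,m)$, and it is unchanged when a period cell is regarded as one site. It is also invariant under translations and gauge transformations.

Two results of [PSB] are used.

**(F1) Free values** ([PSB, Section 2.2.4], following [GJK]). Up to an overall sign fixed by the orientation, $\nu_0(m):=\nu(1,m)$ equals $N(-1)^j\binom3j$ on $(-2j-2,-2j)$, for $j=0,\dots,3$. It vanishes outside $[-8,0]$. In particular, $\nu_0$ jumps at each of $0,-2,\dots,-8$.

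**(F2) Bulk-boundary correspondence** (the periodic case of [PSB, Theorem 5.5.3]). Let $h$ be an invertible, self-adjoint, translation-invariant operator of finite range on $\mathbb C^M\otimes\ell^2(\mathbb Z^4)$. Let $\hat h$ be its half-space restriction plus a self-adjoint finite-range term, supported near the boundary and invariant under parallel translations. If $\hat h$ is invertible, then $\mathrm{Ch}_4(\chi(h<0))=0$.

Indeed, that theorem equates the bulk invariant with the odd Chern number of $\exp(2\pi if(\hat h))$, where $f$ rises from $0$ to $1$ inside the bulk gap. If $\hat h$ is invertible, $f$ can be chosen so that this unitary is the identity.

### 5.2 A slab determines the invariant

Call $U$ *regular at $m$* if the torus operator $H_m(U)$ is invertible and
$$
\sum_{x,y\in\Lambda,\ |x-y|\ge r}|R_0(x,y)|_2^2<(r/24)^2 .\tag{5.2}
$$
This is an open condition on $(U,m)$, invariant under translations and gauge transformations.

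**Proposition 5.1.** *If $U$ is regular at $m$, then $\widetilde H_m(U)$ is invertible.*

**Proof.** Extend $R_0$ to an antiperiodic kernel on $\mathbb Z^4$. Put
$$
\zeta(x)=\min\big(1,\max(0,2-|x|/r)\big),\qquad Q(x,y)=\zeta(x-y)R_0(x,y).
$$
The operator $Q$ is periodic and has finite range. One has $\widetilde HQ=1+\mathcal E$, where
$$
\mathcal E(x,y)=\sum_{x'\text{ adjacent to }x}\widetilde H(x,x')\big(\zeta(x'-y)-\zeta(x-y)\big)R_0(x',y).
$$
There are eight neighbours, and each hopping matrix has norm $1$. The difference of the cutoffs is at most $1/r$, and it vanishes unless $r\le|x'-y|\le2r$. Thus (5.2) gives
$$
\sum_{y\in[0,L)^4}\ \sum_{x\in\mathbb Z^4}|\mathcal E(x,y)|_2^2\le\frac{64}{r^2}\Big(\frac r{24}\Big)^2=\frac19 .
$$
Since $\mathcal E$ has range less than $L/2$, the left side is the squared Hilbert-Schmidt norm of each of its Bloch fibres. Hence $\|\mathcal E\|\le\frac13$. So $\widetilde H$ is surjective and, being self-adjoint, invertible. □

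**Theorem 5.2.** *If $U$ and $U'$ are regular at $m$ and agree on a slab $\Sigma_a$, then*
$$
\boxed{\ \nu(U,m)=\nu(U',m).\ }
$$

**Proof.** On $\mathbb Z^4$, use the periodic extension of $U$ on $\{x_1\ge a-2r\}$ and that of $U'$ on $\{x_1\le a+2r\}$. They agree on the overlap. Let $H^I$ be the resulting interface operator.

Take $Q,\mathcal E$ and $Q',\mathcal E'$ from the preceding proof. Let $1_+$ be the projection onto $\{x_1\ge a\}$, and let $1_-=1-1_+$. The columns $Q(\cdot,y)$ and $Q'(\cdot,y)$ are supported in $\{|x-y|<2r\}$. Therefore
$$
H^I(Q1_++Q'1_-)=1+\mathcal E1_++\mathcal E'1_- .
$$
The error has norm at most $\frac23$, so $H^I$ is invertible.

Regard each period cell as one site, and fold the lattice at the interface. Then $H^I$ becomes a half-space operator as in (F2). Its bulk operator is the direct sum of $\widetilde H_m(U)$ and the mirror image of $\widetilde H_m(U')$. Mirroring reverses one momentum, and with it the sign of the Chern number. Thus (F2) gives $\nu(U,m)-\nu(U',m)=0$. □

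### 5.3 The values at weak coupling

**Lemma 5.3.** *There is $\epsilon>0$, independent of $L$, such that $\nu(U,m)=\nu_0(m)$ whenever $U$ is $\epsilon$-admissible and $g(m)\ge\delta$.*

**Proof.** Suppose there are counterexamples $(U_k,m_k)$ with $\epsilon_k\to0$. We may assume $m_k\to m$ and $\nu_0(m_k)=\nu_0(m)$.

By integrality, some summand in the spatial average (5.1) differs from $\nu_0(m)$ by at least $1$. Translate its site to the origin. In the axial gauge on $\mathbb Z^4$, the fields then tend to $1$ link by link, so the operators converge strongly to the free one.

Lemma 3.1 gives a uniform gap. Hence the kernels of the Fermi projections converge pointwise and obey a uniform exponential bound. By dominated convergence, the summand at the origin tends to its free value $\nu_0(m)$. This is a contradiction. □

**Theorem 5.4.** *Let $g(m)\ge\delta$. With probability at least $1-Ce^{-cL}$, the field $U$ is regular at $m$ and $\nu(U,m)=\nu_0(m)$.*

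**Proof.** Apply Proposition 4.2 to the three fields $U$, $U^{\Sigma_0}$ and $\widehat U$. By Markov's inequality and a union bound, all three satisfy $|R_0(x,y)|\le L^{-4}$ for $|x-y|\ge r$, except with probability $Ce^{-cL}$. For large $L$ they are then regular.

The field $U^{\Sigma_0}$ agrees with $U$ on $\Sigma_{L/2}$ and with $\widehat U$ on $\Sigma_0$. Theorem 5.2 and Lemma 5.3 give
$$
\nu(U,m)=\nu(U^{\Sigma_0},m)=\nu(\widehat U,m)=\nu_0(m).\qquad\square
$$

## 6 The invariant as an order parameter

*The invariant takes different values on the two sides of each window. Between them, either regularity is lost or two values occur with comparable probabilities.*

**Proof of Theorem 1.3.** Let $I=[m_-,m_+]=[-2j-\delta,-2j+\delta]$. Write $\mathbb P_m$ for the measure with $m_s=m$.

Suppose first that, for some $m\in I$, the field fails to be regular with probability greater than $1/100$. This is the first statement of (i). For $n_f\ge2$, translation invariance gives
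$$
L^4\sum_{|x|\ge r}\Pi(x)\ge\frac1{100}\Big(\frac r{24}\Big)^2 .
$$
Since $r\ge L/21$ for large $L$, some term is at least $10^{-8}L^{-6}$.

Suppose now that regularity has probability at least $0.99$ throughout $I$. Put $\nu_-=\nu_0(m_-)$ and
$$
a(m)=\mathbb P_m(\text{regular},\ \nu=\nu_-),\qquad b(m)=\mathbb P_m(\text{regular},\ \nu\ne\nu_-).
$$
Both events are open in $(U,m)$, and the density of $\mathbb P_m$ is jointly continuous. By Fatou's lemma, $a$ and $b$ are lower semicontinuous.

The relatively open sets $\{a>0.49\}$ and $\{b>0.49\}$ cover $I$, since $a+b\ge0.99$. By Theorem 5.4 and (F1), the first contains $m_-$ and the second contains $m_+$. As $I$ is connected, they intersect. Fix $m$ in the intersection.

Set $\mathcal O(U)=1$ if the restriction of $U$ to $\Sigma_0$ extends to a regular field with invariant $\nu_-$, and $\mathcal O(U)=0$ otherwise. This is the indicator of an open, gauge-invariant set of slab configurations.

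For regular $U$, Theorem 5.2 shows that $\mathcal O(U)=1$ exactly when $\nu(U,m)=\nu_-$. By translation invariance the same holds for $\mathcal O'$. Therefore
$$
\mathbb E(\mathcal O\mathcal O')\ge a(m)>0.49,\qquad\mathbb E(\mathcal O)=\mathbb E(\mathcal O')\le1-b(m)<0.51 .
$$
Since $0.49-0.51^2>\frac15$, this proves (ii). □

The following weak condition is expected throughout a massive phase with a unique vacuum.

**Uniform Clustering Hypothesis (UCH) on an interval of masses.** *There are $K,p,\mu>0$, which may depend on $\beta$, such that for all $L$ and all $m=m_s$ in the interval:*

- *$\Pi(x)\le KL^pe^{-\mu|x|}$;*
- *any two gauge-invariant functions of the links, bounded by $1$ and supported at distance $d$, have covariance at most $KL^pe^{-\mu d}$.*

**Corollary 6.1.** *Let $n_f\ge2$ and $\beta\ge\beta_0$. Within $\delta$ of each of $0,-2,-4,-6,-8$ there is a critical mass $m_c(\beta)$ such that UCH fails on every neighbourhood of $m_c(\beta)$.*

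**Proof.** Take a limit point, as $L\to\infty$, of the masses supplied by Theorem 1.3. Each alternative of that theorem contradicts UCH for large $L$. □

**Remark 6.2.** For two-flavour QCD there are thus six mass ranges with an exponentially decaying pion correlator. Up to an overall sign, their invariants are $0,3,-9,9,-3,0$. Alternative (i) is what one expects in or at the edge of an Aoki phase. Alternative (ii) is what one expects at a Sharpe-Singleton transition. A crossover between neighbouring ranges with uniform clustering is impossible at every sufficiently weak coupling. ◇

## References

[Ada] D. H. Adams, *General bounds on the Wilson-Dirac operator*, Phys. Rev. D **68** (2003) 065009.

[AG] M. Aizenman, G. M. Graf, *Localization bounds for an electron gas*, J. Phys. A **31** (1998) 6783.

[AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Commun. Math. Phys. **157** (1993) 245.

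[Aok] S. Aoki, *New phase structure for lattice QCD with Wilson fermions*, Phys. Rev. D **30** (1984) 2653.

[AR] A. Abdesselam, V. Rivasseau, *Trees, forests and jungles: a botanical garden for cluster expansions*, Lecture Notes in Physics **446**, Springer, 1995.

[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. **35** (1994) 5373.

[BK] D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton-Jacobi equation*, J. Stat. Phys. **48** (1987) 19.

[BNN] F. Berruto, R. Narayanan, H. Neuberger, *Exact local fermionic zero modes*, Phys. Lett. B **489** (2000) 243.

[Bou] J. Bourgain, *An approach to Wegner's estimate using subharmonicity*, J. Stat. Phys. **134** (2009) 969.

[Cra] N. Craig, *A gauge-invariant measure for lattice chiral fermions*, arXiv:2610.09093.

[Cre] M. Creutz, *Positivity and topology in lattice gauge theory*, Phys. Rev. D **70** (2004) 091501.

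[ESS] A. Elgart, M. Shamis, S. Sodin, *Localisation for non-monotone Schrödinger operators*, J. Eur. Math. Soc. **16** (2014) 909.

[FILS] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, *Phase transitions and reflection positivity I*, Commun. Math. Phys. **62** (1978) 1.

[GJK] M. Golterman, K. Jansen, D. B. Kaplan, *Chern-Simons currents and chiral fermions on the lattice*, Phys. Lett. B **301** (1993) 219.

[GKS] F. Germinet, A. Klein, J. Schenker, *Dynamical delocalization in random Landau Hamiltonians*, Ann. of Math. **166** (2007) 215.

[GS] M. Golterman, Y. Shamir, *Localization in lattice QCD*, Phys. Rev. D **68** (2003) 074501.

[GSS] M. Golterman, Y. Shamir, B. Svetitsky, *Mobility edge in lattice QCD*, Phys. Rev. D **71** (2005) 071502.

[HJL] P. Hernández, K. Jansen, M. Lüscher, *Locality properties of Neuberger's lattice Dirac operator*, Nucl. Phys. B **552** (1999) 363.

[KS] R. Kotecký, S. Shlosman, *First-order phase transitions in large entropy lattice models*, Commun. Math. Phys. **83** (1982) 493.

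[Les] A. Lesniewski, *Effective action for the Yukawa$_2$ quantum field theory*, Commun. Math. Phys. **108** (1987) 437.

[Lüs] M. Lüscher, *Topology of lattice gauge fields*, Commun. Math. Phys. **85** (1982) 39.

[Neu1] H. Neuberger, *Exactly massless quarks on the lattice*, Phys. Lett. B **417** (1998) 141.

[Neu2] H. Neuberger, *Bounds on the Wilson Dirac operator*, Phys. Rev. D **61** (2000) 085015.

[OS] K. Osterwalder, E. Seiler, *Gauge field theories on a lattice*, Ann. Phys. **110** (1978) 440.

[PSB] E. Prodan, H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators: From K-Theory to Physics*, Springer, 2016; arXiv:1510.08744.

[SS] S. Sharpe, R. Singleton, *Spontaneous flavor and parity breaking with Wilson fermions*, Phys. Rev. D **58** (1998) 074501.

[TY] Y. Tachikawa, K. Yonekura, *Gauge interactions and topological phases of matter*, Prog. Theor. Exp. Phys. (2016) 093B07.

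[Yua] X.-B. Yuan, *Anomaly cancellation and the existence of gauge-invariant Weyl measures on the lattice*, arXiv:2612.01398.
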